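\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}

\begin{document}
\title{Combinatorics on lattice paths in alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B^d_{n,k}$ be the set of walks with $n$ positive unit steps in
$\mathbb Z^d$ that leave the origin and stay in the region
$x_1\ge\dots\ge x_d\ge x_1-k$. For $d=2$, Gu and Prodinger matched these
walks with the paths that start and end in the middle of a strip of
width $k$. We construct such a bijection for all $d$ and $k$. It comes from
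a single map on semistandard tableaux that does not depend on $d$.

As consequences, we obtain a subtraction-free formula for $|B^d_{n,k}|$, and
a bijective proof of the theorem of Huh, Kim, Krattenthaler and Okada that
relates cylindric tableaux to matchings with bounded crossings and nestings.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $d$ and $k$, and put $h=\lfloor k/2\rfloor$. Let
$B^d_{n,k}$ be the set of walks of length $n$ in $\mathbb Z^d$ that start at
the origin, increase one coordinate by $1$ in each step, and satisfy
\[
x_1\ge x_2\ge\dots\ge x_d\ge x_1-k .
\]
They are also known as walks in a simplex, or as $(d,k)$-cylindric standard
Young tableaux. Let $A^d_{n,k}$ be the set of walks of length $n$ on the
partitions $\mu$ with at most $h$ parts that start at $\emptyset$ and obey
the following rules.
\begin{itemize}
\item For odd $k$: always $2\mu_1\le d$; a step adds a box, removes a box,
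or stays in place, the last being allowed only if $2\mu_1<d$; the walk ends
at $\emptyset$.
\item For even $k$: always $\mu_1+\mu_2\le d$; a step adds or removes a box;
the walk ends at a partition with at most one part.
\end{itemize}
For instance, the walks in $B^3_{3,3}$ have the step sequences $111$, $112$,
$121$, $123$, and $A^3_{3,3}$ consists of the four Motzkin paths of
length $3$.

The case $d=2$ concerns paths with steps $\pm1$ in a strip. Setting
$y=x_1-x_2$ turns $B^2_{n,k}$ into the set $B_{n,k}$ of paths from height $0$
in the strip $0\le y\le k$. The set $A^2_{n,k}$ encodes the set $A_{n,k}$ of
paths from height $0$ to height $0$ or $-1$ in the strip $h-k\le y\le h$.
Indeed, for odd $k$, record both heights $j\ge0$ and $-1-j$ as $(1^j)$. For
even $k$, record a height $y\neq0$ as $(1^{|y|})$, and record a return to
height $0$ as $(2)$ or $\emptyset$ according as it comes from above or below.

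Cigler \cite{Cigler} proved that $|A_{n,k}|=|B_{n,k}|$ and asked for a
bijection. Gu and Prodinger \cite{GP} found one, and Dershowitz \cite{Der}
extended their theorem to other starting and ending heights. Courtiel, Elvey
Price and Marcovici \cite{CEM} gave bijections for walks in a triangle,
answering a question of Mortimer and Prellberg \cite{MP}, and for walks in a
tetrahedron; their target sets are $A^d_{n,3}$ and $A^d_{n,4}$. For general
$d$ and $k$, Huh, Kim, Krattenthaler and Okada \cite{HKKO} expressed
$|B^d_{n,k}|$ in terms of closed walks on partitions, and in terms of
matchings. Their proof uses Pfaffians and is not bijective, and their
expression has signs when $d$ and $k$ are both even. Elizalde \cite{Eli} and
Dobner \cite{Dob} have since developed Robinson--Schensted correspondences for
cylindric tableaux. Bijections are also known in the limit $d\to\infty$, see
\cite{BCFMM,EFHH,Kra}. To our knowledge, the following theorem, our main
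result, is new whenever $d,k\ge5$.

\begin{thm}\label{main}
For all $n$, $d$ and $k$, there is an explicit bijection between $A^d_{n,k}$
and $B^d_{n,k}$.
\end{thm}

We prove a stronger statement, which treats all $d$ at once and allows steps
of any size. Write $\kappa\prec\mu$ if
$\mu_1\ge\kappa_1\ge\mu_2\ge\kappa_2\ge\cdots$, and let
$\alpha=(\alpha_1,\dots,\alpha_n)$ be a sequence of nonnegative integers. Let
$S_{\alpha,k}$ be the set of semistandard tableaux of content $\alpha$ with at
most $k$ rows, viewed as chains
$\emptyset=\lambda^0\prec\dots\prec\lambda^n$ with
$|\lambda^i|-|\lambda^{i-1}|=\alpha_i$. The \emph{level} of such a tableau,
called minimum cylindric width in \cite{Dob}, is
\[
\lev=\max_i\,(\lambda^i_1-\lambda^{i-1}_k).
\]
Next, consider sequences of partitions with at most $h$ parts
\[
\emptyset=\mu^0\succ\kappa^1\prec\mu^1\succ\dots\succ\kappa^n\prec\mu^n,
\]
and put $z_i=\alpha_i-(|\mu^{i-1}|-|\kappa^i|)-(|\mu^i|-|\kappa^i|)$. We
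define a set $T_{\alpha,k}$ of such sequences, and their level, as follows.
\begin{itemize}
\item For odd $k$: all $z_i\ge0$, $\mu^n=\emptyset$, and
\[
\lev=\max_i\,\bigl(z_i+2\max(\mu_1^{i-1},\mu_1^i)\bigr).
\]
\item For even $k$: all $z_i=0$, $\mu^n$ has at most one part, and
\[
\lev=\max_i\,\bigl(\mu_1^{i-1}+\mu_1^i-\kappa^i_1
+\max(\mu_2^{i-1},\mu_2^i)\bigr).
\]
\end{itemize}
Let $\odd(\lambda)$ be the number of columns of odd length in $\lambda$.

\begin{thm}\label{strong}
For all $\alpha$ and $k$, there is an explicit level-preserving bijection
between $S_{\alpha,k}$ and $T_{\alpha,k}$. For even $k$ it satisfies
$|\mu^n|=\odd(\lambda^n)$.
\end{thm}

The idea is to follow a walk by its own reversal, and to encode the resulting
palindrome as a rigged configuration. There the level becomes the length of a
longest string, and the palindromic symmetry can be traded for a reflection
symmetry without changing that length. The map and its inverse are computable
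in time polynomial in $n$, $k$ and $\alpha_1+\dots+\alpha_n$.

Section 2 contains the proofs of both theorems. Section 3 derives enumerative
consequences, and Section 4 treats matchings and the identities of
\cite{HKKO}.

\section{Main results}

We first explain why Theorem \ref{strong} implies Theorem \ref{main}. Given a
walk in $B^d_{n,k}$, place particles at the positions $x_j-j$ on a cycle of
length $d+k$. They start as one block, and each step moves a particle forward
to an empty site. The $k$ empty sites perform a walk of the same kind in the
opposite direction. This is the well-known transposition
$B^d_{n,k}\to B^k_{n,d}$; compare \cite{HKKO}. Now take $\alpha=(1^n)$. The
elements of level at most $d$ in $S_{\alpha,k}$ form $B^k_{n,d}$, and those in
$T_{\alpha,k}$ form $A^d_{n,k}$.

In Theorem \ref{strong}, deleting a step with $\alpha_i=0$ changes neither
level, so we assume that $n\ge1$ and all $\alpha_i>0$. For $k=1$, both sets
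have one element, of level $\max\alpha_i$. For $k=2$, take
$\mu^i=(\lambda^i_1-\lambda^i_2)$ and $\kappa^i=(\lambda_1^{i-1}-\lambda^i_2)$.
So let $k\ge3$. After recalling our tools, we prove one theorem for each
parity of $k$.

\subsection*{Crystals and rigged configurations}

We use the Kirillov--Reshetikhin crystals $\cB^{r,s}$ of types
$A^{(1)}_{k-1}$ and $D^{(1)}_{h+1}$, called types A and D below; see
\cite{KKM,SS2}. Each node $a$ of the affine Dynkin diagram gives mutually
inverse partial maps $e_a$ and $f_a$. They can be applied to an element $b$
exactly $\ve_a(b)$ and $\vp_a(b)$ times, and $\wt_a=\vp_a-\ve_a$.

Tensor products follow Kashiwara's convention, which is opposite to that of
\cite{SS2}. Thus we write $-^{\ve_a}+^{\vp_a}$ for every factor and repeatedly
cancel adjacent pairs $+-$. What remains is the \emph{$a$-signature}, and $f_a$
acts on the factor that carries its leftmost $+$. In particular,
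\begin{equation}\label{eps}
\ve_a(b_1\otimes\dots\otimes b_m)
=\max_i\bigl(\ve_a(b_i)-\wt_a(b_1\otimes\dots\otimes b_{i-1})\bigr).
\end{equation}
Components are always taken with respect to the nodes $a\ne0$. The component of
$p$ contains a unique \emph{highest} element $\hw(p)$, meaning one with
$\ve_a=0$ for all $a\neq0$. A highest element of weight zero is called
\emph{closed}; it is alone in its component. The \emph{combinatorial
$R$-matrix} is the unique bijection $R\colon\cB\otimes\cB'\to\cB'\otimes\cB$
that commutes with all $f_a$, including $f_0$.

In type A, $\cB^{r,s}$ consists of the semistandard tableaux of shape $(s^r)$
with entries at most $k$. We write three kinds of them as vectors, with
subscripts modulo $k$.
\begin{itemize}
\item $x\in\cB^{1,s}$ is the row with $x_a$ letters $a$. Here $f_a$ moves a
unit from $x_a$ to $x_{a+1}$, so $\ve_a=x_{a+1}$ and $\vp_a=x_a$.
\item $\bar x\in\cB^{k-1,s}$ is the tableau in which $x_a$ columns miss the
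letter $a$. The map $x\mapsto\bar x$ exchanges $e_a$ and $f_a$. We put
$\bar{\bar x}=x$.
\item For $k=2h$, a column $c\in\cB^{h,1}$ is a $0/1$ vector, and $f_a$ changes
$(c_a,c_{a+1})=(1,0)$ into $(0,1)$. Its complement is $\bar c$.
\end{itemize}
The \emph{reversal} of $p=b_1\otimes\dots\otimes b_m$ is
$\bar p=\bar b_m\otimes\dots\otimes\bar b_1$. It exchanges $e_a$ and $f_a$ for
every $a$. The \emph{reflection} $p^\tau$ keeps the order of the factors, bars
each of them, and reverses the order of its coordinates. It realizes the
diagram symmetry $\tau\colon a\mapsto k-a$.

In type D we only use $\cB^{1,s}$. An element is a row of length $s$ in the
alphabet $1<\dots<h+1,\overline{h+1}<\dots<\bar1$, with $x_a$ letters $a$ and
$y_a$ letters $\bar a$, where $x_{h+1}y_{h+1}=0$. With $w=x-y$ and
$t_+=\max(t,0)$, we have \cite{KKM}
\begin{equation}\label{typeD}
\begin{aligned}
\ve_0&=x_1+(w_2)_+, & \wt_0&=-w_1-w_2,\\
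\ve_a&=y_a+(w_{a+1})_+, & \wt_a&=w_a-w_{a+1}\qquad(1\le a\le h),\\
\ve_{h+1}&=y_h+y_{h+1}, & \wt_{h+1}&=w_h+w_{h+1}.
\end{aligned}
\end{equation}
Here $\tau$ exchanges the nodes $h$ and $h+1$, and $p^\tau$ arises by
exchanging $x_{h+1}$ and $y_{h+1}$ in every factor. For $h=2$ we identify
$D_3^{(1)}$ with $A_3^{(1)}$ by exchanging the labels of the nodes $1$ and $2$,
and use the type A constructions. Then $\cB^{1,s}$ is the type A crystal
$\cB^{2,s}$, and the letters $1,2,3,\bar3,\bar2,\bar1$ are the columns
$12,13,23,14,24,34$.

In both types, every tensor product has a permutation $\sigma$ that realizes a
diagram symmetry sending the node $0$ to the node $1$. In type A it is
promotion, which shifts our vectors cyclically. In type D it exchanges $x_1$
and $y_1$ in every factor.

Let $\cB=\bigotimes_j\cB^{r_j,s_j}$. A \emph{rigged configuration} assigns to
each node $a\ne0$ a finite multiset of \emph{strings} $(i,J)$, with
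\emph{length} $i\ge1$ and integer \emph{rigging} $J$. The lengths at the node
$a$ form a partition $\nu^{(a)}$. Put $Q^{(a)}_i=\sum_j\min(i,\nu^{(a)}_j)$ and
\begin{equation}\label{vac}
P^{(a)}_i=\sum_{j\colon r_j=a}\min(i,s_j)-2Q^{(a)}_i+\sum_{a'}Q^{(a')}_i,
\end{equation}
where $a'$ runs over the nonzero neighbors of $a$. One requires
$P^{(a)}_i\ge0$ for all $a$ and $i$, and $0\le J\le P^{(a)}_i$ for each string
$(i,J)$ at $a$. The string is \emph{singular} if $J=P^{(a)}_i$. The values
$P^{(a)}_\infty$ taken for large $i$ form the \emph{weight}. These notions do
not depend on the order of the factors. The involution $\theta$ replaces every
rigging $J$ by $P^{(a)}_i-J$, and $\tau$ moves the strings at $a$ to $\tau(a)$.

The Kerov--Kirillov--Reshetikhin map $\Phi$ builds a rigged configuration from
a highest element, one letter at a time. Read the factors from left to right,
the columns of a factor from right to left, and each column from top to bottom.
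In \eqref{vac} only what has been read is counted; the finished columns of the
current tableau count as one factor, and the unfinished column as another. Each
letter has a \emph{route} of nodes:
\[
\begin{array}{ll}
j\text{ in row }r: & j-1,\ j-2,\ \dots,\ r\quad(\text{empty if }j=r);\\
\overline{h+1}\text{ in type D}: & h+1,\ h-1,\ \dots,\ 1;\\
\bar\jmath\text{ in type D},\ j\le h: &
j,\ \dots,\ h-1,\ \{h,h+1\},\ h-1,\ \dots,\ 1.
\end{array}
\]
The two nodes in braces form one stage. At each node of the route, choose a
longest singular string that has not yet been chosen and is not longer than any
string chosen at an earlier stage. If there is none, choose a new string of
length $0$. Then count the letter as read, lengthen the chosen strings by $1$,
and make them singular. All other riggings are kept.

We take the following facts from the literature.

\begin{thm}\label{known}
For the tensor products above, the following statements hold.
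\begin{enumerate}
\item[(a)] $\Phi$ is a bijection from the highest elements to the rigged
configurations, and $\wt_a(p)=P^{(a)}_\infty$.
\item[(b)] Applying $R$ to adjacent factors of $p$ does not change $\Phi(p)$.
\item[(c)] $\Phi(p^\tau)=\tau\Phi(p)$.
\item[(d)] In type A, $\Phi(\hw(\bar p))=\theta\tau\Phi(p)$.
\end{enumerate}
\end{thm}

In type A, parts (a) and (b) are due to Kirillov, Schilling and Shimozono
\cite{KSS}, and (c) is the duality theorem of \cite[Section 5]{OSS2}. Since
$\bar p$ is the image of $p^\tau$ under the involution $*$ of \cite{SS2}, part
(d) follows from (c) and the evacuation theorem $\Phi(\hw(p^*))=\theta\Phi(p)$
of \cite{KSS,SS2}. In type D, see \cite{OSS1} and \cite[Proposition 8.1]{SS2}
for (a), and \cite[Theorem 5.11]{OSSS} for (b); part (c) is clear from the
symmetry of the routes. The inverse of $\Phi$, also given in these papers, runs
through the routes backwards and chooses shortest singular strings.

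Let $\ell(p)$ be the largest part of $\nu^{(1)}$ in $\Phi(p)$. In type A, the
next lemma is essentially contained in the description of level-restricted
rigged configurations in \cite{SS1}. We need it in type D too. Our proof
borrows the carrier of box-ball systems; compare \cite{KOSTY}.

\begin{lem}\label{level}
In both types, every closed element $p\in\cB$ satisfies $\ve_0(p)=\ell(p)$.
\end{lem}

\begin{proof}
Let $u_s$ be the highest element of $\cB^{1,s}$, with $u_0$ the empty factor.
Then $\ve_0(u_s)=\vp_1(u_s)=s$, and all other $\ve_a(u_s)$ and $\vp_a(u_s)$
vanish. The letters of $u_s$ have empty routes. This has two consequences.
\begin{enumerate}
\item[(i)] $\Phi(p\otimes u_s)$ has the same strings as $\Phi(p)$.
\item[(ii)] If $u_s\otimes q$ is highest and $t\ge s$, then
$\Phi(u_t\otimes q)$ arises from $\Phi(u_s\otimes q)$ by adding
$\min(i,t)-\min(i,s)$ to the rigging of each string of length $i$ at the
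node $1$.
\end{enumerate}
For (ii), note that while $q$ is being read, the numbers $P^{(1)}_i$ of the two
runs differ by exactly this amount, and the other $P_i^{(a)}$ agree. By
induction, the same strings are singular in both runs.

Write $\ell=\ell(p)$. Moving $u_s$ to the front by $R$-matrices turns
$p\otimes u_s$ into a highest element $u_s\otimes p_s$, where $p_s\in\cB$ has
weight zero. Computing $\ve_0$ of both by \eqref{eps} gives
\begin{equation}\label{carrier}
\max(\ve_0(p),s)=s+\ve_0(p_s).
\end{equation}
By (i) and Theorem \ref{known}(b), $\Phi(u_s\otimes p_s)$ has the same strings
as $\Phi(p)$. By (ii), so does $\Phi(u_s\otimes p_\ell)$ when $s\ge\ell$. Hence
all $p_s$ with $s\ge\ell$ are equal to one element $p'$. Taking $s$ large in
\eqref{carrier} gives $\ve_0(p')=0$, and then $s=\ell$ gives
\begin{equation}\label{ineq}
\ve_0(p)\le\ell(p).
\end{equation}

Since $u_\ell\otimes p'$ is highest, $\ve_a(p')=0$ for $a\ge2$, and
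$t:=\ve_1(p')\le\ell$. For $i\ge\ell$, the number $P^{(1)}_i$ of $\Phi(p)$
increases weakly to $P^{(1)}_\infty=0$. So the strings of length $\ell$ at the
node $1$ have rigging $0$. The element $u_t\otimes p'$ is also highest, and by
(ii) these strings have rigging $t-\ell$ in $\Phi(u_t\otimes p')$. Riggings are
nonnegative, so $\ve_1(p')=\ell(p)$.

For $j=0,1$, let $Z_j$ be the set of elements of $\cB$ of weight zero with
$\ve_a=0$ for all $a\ne j$. Then $Z_0$ is the set of closed elements, and
$\sigma$ maps it bijectively to $Z_1$, with $\ve_1(\sigma p)=\ve_0(p)$. The map
$p\mapsto p'$ also sends $Z_0$ to $Z_1$. It is injective, because one large $s$
serves for all $p$, and so it is bijective. Therefore
\[
\sum_{p\in Z_0}\ell(p)=\sum_{q\in Z_1}\ve_1(q)=\sum_{p\in Z_0}\ve_0(p),
\]
and \eqref{ineq} is always an equality.
\end{proof}

Put $\cB_\alpha=\cB^{1,\alpha_1}\otimes\dots\otimes\cB^{1,\alpha_n}$ in type A,
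and let $\overline{\cB_\alpha}$ be its reversal. We identify a tableau with the
element $b\in\cB_\alpha$ whose $i$-th factor is $\lambda^i-\lambda^{i-1}$. By
\eqref{eps}, $S_{\alpha,k}$ is the set of highest elements of $\cB_\alpha$, and
$\lev(b)=\ve_0(b)$. Following a walk by its reversal, as in \cite{CEM}, now
gives the next lemma.

\begin{lem}\label{double}
The map $b\mapsto\Phi(b\otimes\bar b)$ is a bijection from $S_{\alpha,k}$ to
the rigged configurations for $\cB_\alpha\otimes\overline{\cB_\alpha}$ that
have weight zero and are fixed by $\theta\tau$. Moreover,
$\ell(b\otimes\bar b)=\lev(b)$.
\end{lem}

\begin{proof}
By Theorem \ref{known}(a) and (d), these configurations correspond to the
closed elements $p$ with $\bar p=p$. The solutions of $\bar p=p$ are the
elements $b\otimes\bar b$. The $a$-signature of such an element is
$-^{\ve_a(b)}+^{\ve_a(b)}$. So it is closed exactly when $b$ is highest, and
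$\ve_0(b\otimes\bar b)=\ve_0(b)$. Now apply Lemma \ref{level}.
\end{proof}

\subsection*{Odd width}

In both parities, the last step of our map describes the elements fixed by
$\tau$. This is an instance of the virtual crystal method \cite{OSS2,SS2}.

\begin{thm}\label{oddcase}
For $k=2h+1$, there is a level-preserving bijection between $S_{\alpha,k}$ and
$T_{\alpha,k}$.
\end{thm}

\begin{proof}
Given $b\in S_{\alpha,k}$, form $\Phi(b\otimes\bar b)$ and replace $J$ by
$P^{(a)}_i-J$ at the nodes $a>h$ only. Since $\tau$ exchanges these nodes with
$1,\dots,h$, this operation is a bijection from the configurations fixed by
$\theta\tau$ to those fixed by $\tau$. It changes no length. Apply $\Phi^{-1}$
with the factors reordered, to obtain
\[
q=q_1\otimes\dots\otimes q_n,\qquad
q_i\in\cB^{k-1,\alpha_i}\otimes\cB^{1,\alpha_i}.
\]
By Theorem \ref{known} and Lemma \ref{double}, $b\mapsto q$ is a bijection onto
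the closed elements with $R(q_i^\tau)=q_i$ for all $i$. By Lemma \ref{level},
$\ve_0(q)=\ell(q)=\lev(b)$. It remains to identify these elements with
$T_{\alpha,k}$, and $\ve_0$ with the level.

Describe a pair $x\otimes\bar y$ or $\bar y\otimes x$ by $w=x-y$ and the
numbers $m_a=\min(x_a,y_a)$. It is known that $R$ sends a pair of the first
kind with data $(w,m)$ to the pair of the second kind with data $(w,m')$, where
$m'_a=m_{a+1}$. To check this, note that both pairs have
$\vp_a=m_{a+1}+(w_a)_++(-w_{a+1})_+$. Also, $f_a$ changes $w$ in the same way
for both, and among the minima it can change only $m_{a+1}$ and $m'_a$. These
two are determined by the remaining data, since the size of $x$ is fixed.

For $q_i=\bar y\otimes x$, the condition $R(q_i^\tau)=q_i$ therefore reads
\[
w_a=-w_{k+1-a}\quad(1\le a\le k),\qquad m_a=m_{k-a}\quad(1\le a<k).
\]
In particular $w_{h+1}=0$. Such a pair is given by the nonnegative integers
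$x_1,\dots,x_h$, $y_1,\dots,y_h$ and $z=m_k$, subject only to
\[
\alpha_i=\sum_{a=1}^k\bigl(m_a+(w_a)_+\bigr)=z+\sum_{a=1}^h(x_a+y_a).
\]
Starting from $\mu^0=0$, put
\begin{equation}\label{decode}
\kappa^i_a=\mu^{i-1}_a-y_a,\qquad \mu^i_a=\kappa^i_a+x_a\qquad(1\le a\le h),
\end{equation}
and $\mu^i_{h+1}=0$. Then $z=z_i$, and $q_1\otimes\dots\otimes q_i$ has weight
$(\mu^i_1,\dots,\mu^i_h,0,-\mu^i_h,\dots,-\mu^i_1)$.

Since $q^\tau$ and $q$ are related by $R$-matrices, $\ve_a(q)=\ve_{k-a}(q)$.
Also $\ve_a(q_i)=y_a+(w_{a+1})_+$. So, by \eqref{eps}, $q$ is highest if and
only if
\begin{equation}\label{interlace}
\kappa^i_a\ge\max(\mu^{i-1}_{a+1},\mu^i_{a+1})
\qquad(1\le a\le h,\ 1\le i\le n).
\end{equation}
Together with $x_a,y_a\ge0$, this says that $\mu^{i-1}\succ\kappa^i\prec\mu^i$
are partitions. Weight zero means $\mu^n=\emptyset$. Finally,
$y_k=z+(-w_k)_+=z+(w_1)_+$, so $\ve_0(q_i)=z_i+2(w_1)_+$. Hence
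\[
\ve_0(q)=\max_i\bigl(z_i+2(\mu_1^i-\mu_1^{i-1})_++2\mu^{i-1}_1\bigr),
\]
which is the level in $T_{\alpha,k}$.
\end{proof}

For example, let $k=3$ and $b=1\otimes2$ preceded by one more letter $1$, that
is, the walk $112$ of level $2$. The configuration of
$1\otimes1\otimes2\otimes\bar2\otimes\bar1\otimes\bar1$ has the strings
$(2,0),(1,1)$ at the node $1$ and $(2,0),(1,0)$ at the node $2$. At both nodes
$P_1=1$ and $P_2=0$, so we change $(1,0)$ into $(1,1)$. Then $\Phi^{-1}$ gives
\[
q=(\bar3\otimes1)\otimes(\bar1\otimes3)\otimes(\bar3\otimes3).
\]
This is the walk $\emptyset,(1),\emptyset,\emptyset$, again of level $2$.

\subsection*{Even width}

Let $k=2h\ge4$. Now $\tau$ fixes the node $h$, and a string there can be its
own partner under $\theta$. We exclude this by inserting a column in the middle
of the palindrome, which makes every $P^{(h)}_i$ odd. Put
\[
\cB=\cB_\alpha\otimes\cB^{h,1}\otimes\overline{\cB_\alpha},\qquad
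c=(1,0,1,0,\dots,1,0).
\]
Let $F$ be the set of highest elements $p\in\cB$ with $\hw(\bar p)=p$ and
$\wt_a(p)=\delta_{a,h}$ for $a\neq0$. The weight condition says that the
component of $p$ is isomorphic to $\cB^{h,1}$. Let $S^0_{\alpha,k}$ be the set
of tableaux in $S_{\alpha,k}$ with $\odd(\lambda^n)=0$, that is, with $\vp_a=0$
for all odd $a$.

\begin{lem}\label{middle}
The map $b\mapsto\hw(b\otimes c\otimes\bar b)$ is a bijection from
$S^0_{\alpha,k}$ to $F$.
\end{lem}

\begin{proof}
For any $b\in\cB_\alpha$, the $a$-signature of $b\otimes c\otimes\bar b$ is
\begin{equation}\label{sig}
-^{\ve_a(b)}+^{\ve_a(b)+1}\quad(a\text{ odd}),\qquad
-^{\ve_a(b)+1}+^{\ve_a(b)}\quad(a\text{ even}).
\end{equation}
For odd $a$, its leftmost $+$ belongs to $c$ if and only if $\vp_a(b)=0$.

Let $p\in F$. Its component is stable under reversal, and its elements are
determined by their weights. Let $q=b\otimes y\otimes b'$ be the one with the
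weight of $c$. Then $\bar q$ has the weight of $\bar c$, so
\begin{equation}\label{ff}
\bar q=f_1f_3\cdots f_{k-1}\,q .
\end{equation}
These $h$ operators affect disjoint pairs of coordinates, whereas $\bar y$
differs from $y$ in all $2h$ coordinates. So they all act on the middle factor,
which forces $y=c$ and $b'=\bar b$. It also forces $\vp_a(b)=0$ for odd $a$.
For $a\ne0$, the $a$-signature of $q$ is that of $c$, a single sign. By
\eqref{sig}, $b$ is highest. Thus $b\in S^0_{\alpha,k}$, and $b$ is uniquely
determined by $p$.

Conversely, let $b\in S^0_{\alpha,k}$ have shape $\lambda$, and put
$q=b\otimes c\otimes\bar b$. Then \eqref{ff} holds, so the component of $q$ is
stable under reversal. To find its isomorphism type, we may replace $b$ by any
highest element of the same weight, and $\bar b$ by any lowest element of the
same weight. So we replace $q$ by the word
\[
c_1\cdots c_m\ c\ \bar c_m\cdots\bar c_1,
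\]
where $m=\lambda_1$, $c_j=\{1,\dots,\lambda'_j\}$, $\bar c_j$ is its complement
in $\{1,\dots,k\}$, and each column is written in increasing order. This word
is a disjoint union of $m$ strictly increasing subwords $c_j\bar c_j$ of length
$k$ and one of length $h$. No strictly increasing subword is longer than $k$.
By Greene's theorem \cite{Greene}, the total length of the first $j$ columns of
its highest weight is the largest size of a union of $j$ such subwords. So the
column lengths are $(k^m,h)$, and the component is isomorphic to $\cB^{h,1}$.
\end{proof}

\begin{lem}\label{middlelevel}
If $b\in S^0_{\alpha,k}$ and $p=\hw(b\otimes c\otimes\bar b)$, then
$\ell(p)=\lev(b)$.
\end{lem}

\begin{proof}
By \eqref{sig}, $\ve_0(b\otimes c\otimes\bar b)=\lev(b)+1$. The column $c$ is
raised to $(1^h,0^h)$ by operators $e_a$ with $2\le a\le k-2$, and the same
operators raise $b\otimes c\otimes\bar b$ to $p$. They do not affect the
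coordinates $1$ and $k$ of any factor. Hence $\ve_0(p)=\lev(b)+1$. With
$c_-=(0^h,1^h)$, the element $p\otimes c_-$ is closed. So Lemma \ref{level} and
\eqref{eps} give
\[
\ell(p\otimes c_-)=\max(\ve_0(p),1)=\lev(b)+1 .
\]
It remains to prove that $\ell(p\otimes c_-)=\ell+1$, where $\ell=\ell(p)$.

In $\Phi(p)$, let $\nu^{(0)}=\nu^{(k)}$ be the partition with the parts
$\alpha_j$. Then
\[
P^{(a)}_i=Q^{(a-1)}_i-2Q^{(a)}_i+Q^{(a+1)}_i+\delta_{a,h}.
\]
Since $P^{(a)}_\infty=\delta_{a,h}$, all $\nu^{(a)}$ have the same size $N$. By
Theorem \ref{known}(d), $\Phi(p)$ is fixed by $\theta\tau$, so
$\nu^{(k-a)}=\nu^{(a)}$. With $\Delta^{(a)}_i=Q^{(a-1)}_i-Q^{(a)}_i$ we get
\begin{equation}\label{delta}
P^{(a)}_i=\Delta^{(a)}_i-\Delta^{(a+1)}_i\quad(a<h),\qquad
P^{(h)}_i=2\Delta^{(h)}_i+1 .
\end{equation}
Therefore $\Delta^{(1)}_i\ge\dots\ge\Delta^{(h)}_i\ge0$. As $Q^{(1)}_\ell=N$,
we have $\Delta^{(1)}_\ell\le0$, and so $Q^{(a)}_\ell=N$ for all $a$. On the
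other hand, $Q^{(a)}_{\ell-1}\le Q^{(1)}_{\ell-1}<N$ for $1\le a\le h$. Thus
each of $\nu^{(1)},\dots,\nu^{(h)}$ has largest part $\ell$, and
$P^{(a)}_\ell=\delta_{a,h}$.

At a node $a<h$, all strings of length $\ell$ are therefore singular. At the
node $h$ half of them are, because $\theta$ exchanges the riggings $0$ and $1$.
The first letter of $c_-$ is $h+1$, with route $h,\dots,1$, so it lengthens a
string of length $\ell$ at each of these nodes. The routes of the other letters
avoid the node $1$.
\end{proof}

\begin{thm}\label{evencase}
For $k=2h$, there is a level-preserving bijection between $S_{\alpha,k}$ and
$T_{\alpha,k}$ with $|\mu^n|=\odd(\lambda^n)$.
\end{thm}

\begin{proof}
Let $T^0_{\alpha,k}$ be the subset of $T_{\alpha,k}$ with $\mu^n=\emptyset$,
and let $j>0$. Appending
$(\lambda^n_1,\lambda^n_1,\lambda^n_3,\lambda^n_3,\dots)$ identifies the
tableaux with $\odd(\lambda^n)=j$ with $S^0_{(\alpha,j),k}$. Appending
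$\kappa^{n+1}=\mu^{n+1}=\emptyset$ identifies the sequences with $\mu^n=(j)$
with $T^0_{(\alpha,j),k}$. In both cases, the new term in the definition of the
level is at most the preceding one. So it suffices to map $S^0_{\alpha,k}$ to
$T^0_{\alpha,k}$, for every $\alpha$.

By Lemma \ref{middle} and Theorem \ref{known}, the map
$b\mapsto\Phi(\hw(b\otimes c\otimes\bar b))$ is a bijection from
$S^0_{\alpha,k}$ to the rigged configurations for $\cB$ that are fixed by
$\theta\tau$ and have $P_\infty^{(a)}=\delta_{a,h}$. In such a configuration,
the strings at the nodes $a<h$ determine those at the nodes $a>h$. By
\eqref{delta}, the strings at the node $h$ come in pairs
\[
(i,J),\quad(i,\,2\Delta^{(h)}_i+1-J),\qquad 0\le J\le\Delta^{(h)}_i .
\]

We now form a configuration of type D for
$\cB^{1,\alpha_1}\otimes\dots\otimes\cB^{1,\alpha_n}$. Keep the strings at the
nodes $a<h$. For each of the above pairs, put one copy of $(i,J)$ at each of
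the nodes $h$ and $h+1$. Each of these two nodes receives half of the old
$Q^{(h)}_i$. So, by \eqref{vac}, $P^{(a)}_i$ is unchanged for $a<h$, and equals
$\Delta^{(h)}_i$ for $a=h,h+1$. The construction is reversible, and it yields
exactly the type D configurations of weight zero that are fixed by $\tau$.

Applying $\Phi^{-1}$, we obtain a bijection $b\mapsto q$ onto the closed type D
elements with $q^\tau=q$. The strings at the node $1$ were kept, so Lemmas
\ref{level} and \ref{middlelevel} give $\ve_0(q)=\ell(q)=\lev(b)$. The
condition $q^\tau=q$ means that $x_{h+1}=y_{h+1}=0$ in every factor. Define
$\kappa^i$ and $\mu^i$ from the $i$-th factor by \eqref{decode}, so that
$z_i=0$. By \eqref{eps} and \eqref{typeD}, $q$ is closed if and only if
\eqref{interlace} holds and $\mu^n=\emptyset$. Moreover,
\[
\ve_0(q)=\max_i\bigl(\mu^i_1-\kappa^i_1+(\mu^i_2-\mu^{i-1}_2)_+
+\mu^{i-1}_1+\mu^{i-1}_2\bigr),
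\]
which is the level in $T_{\alpha,k}$.
\end{proof}

For example, let $k=4$, and let $b$ be the walk $1122$, of level $2$. Then
\[
\hw(b\otimes c\otimes\bar b)
=1\otimes1\otimes2\otimes2\otimes c\otimes
\bar2\otimes\bar3\otimes\bar1\otimes\bar1 .
\]
Its configuration has two strings $(2,0)$ at each of the nodes $1$ and $3$, and
the pair $(2,0),(2,1)$ at the node $2$. In type D we get two strings $(2,0)$ at
the node $1$ and one at each of the nodes $2$ and $3$. This gives
$q=1\otimes1\otimes\bar1\otimes\bar1$, which is the walk
$\emptyset,(1),(2),(1),\emptyset$ of level $2$.

Theorems \ref{oddcase} and \ref{evencase} together prove Theorem \ref{strong},
and hence Theorem \ref{main}.

\section{Generating functions}

The cylindric Schur function $s_{\lambda[k,d]}$ is the generating function, by
content, of the semistandard tableaux of shape $\lambda$ with at most $k$ rows
and level at most $d$. Theorem \ref{strong} proves bijectively that
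\[
\sum_\lambda t^{\odd(\lambda)}s_{\lambda[k,d]}(x_1,\dots,x_n)
=\sum_\alpha x_1^{\alpha_1}\cdots x_n^{\alpha_n}
\sum_{\substack{(\mu,\kappa)\in T_{\alpha,k}\\ \lev\le d}}t^{|\mu^n|},
\]
where $t$ is arbitrary for even $k$, and $t=1$ for odd $k$. At $t=1$, the left
side is the sum evaluated by the affine bounded Littlewood identities of
\cite{HKKO}. Our right side is free of signs for all parities of $d$ and $k$.

The coefficients can also be written down explicitly. For partitions
$\nu^{(1)},\dots,\nu^{(h)}$ of $\alpha_1+\dots+\alpha_n$, let $\nu^{(0)}$ have
the parts $\alpha_j$, let $\nu^{(h+1)}=\nu^{(h)}$, and put
\[
p^{(a)}_i=Q^{(a-1)}_i-2Q^{(a)}_i+Q^{(a+1)}_i\qquad(1\le a\le h).
\]
Let $M^{(a)}_i$ be the number of parts $i$ in $\nu^{(a)}$, except that for even
$k$ and $a=h$ this number is halved and rounded down.

\begin{cor}\label{formula}
For $k\ge3$, the number of tableaux of level at most $d$ in $S_{\alpha,k}$ is
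\[
\sum_{\nu^{(1)},\dots,\nu^{(h)}}\ \prod_{a=1}^h\prod_{i\ge1}
\binom{p^{(a)}_i+M^{(a)}_i}{M^{(a)}_i},
\]
summed over the choices with $\nu^{(1)}_1\le d$ and all $p^{(a)}_i\ge0$. For
$\alpha=(1^n)$, this number is $|A^d_{n,k}|=|B^d_{n,k}|$.
\end{cor}

\begin{proof}
We count the configurations in Lemma \ref{double}; a similar count for
self-evacuating tableaux appears in \cite{CFKLY}. At a node $a<k/2$, the
riggings of the strings of length $i$ form an arbitrary multiset in
$[0,p^{(a)}_i]$, and they determine those at $k-a$. For $k=2h$, the riggings at
the node $h$ form a multiset in $[0,2p^{(h)}_i]$ that is symmetric about
$p^{(h)}_i$. It is determined by its smallest $M^{(h)}_i$ elements, which form
an arbitrary multiset in $[0,p^{(h)}_i]$.
\end{proof}

For $d=2$, $k=3$ and $\alpha=(1^n)$, we have $\nu^{(1)}=(2^j,1^{n-2j})$ and
$p^{(1)}_1=j$. The sum becomes $\sum_j\binom{n-j}{j}$, the Fibonacci number in
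Cigler's original problem.

\section{Walks in a rectangle and bijections to matchings}

In a partial matching of $\{1,\dots,n\}$, arcs $(i_1,j_1),\dots,(i_r,j_r)$ form
an \emph{$r$-crossing} if $i_1<\dots<i_r<j_1<\dots<j_r$, and an
\emph{$r$-nesting} if $i_1<\dots<i_r<j_r<\dots<j_1$. The two families in the
next statement were shown to be equinumerous in \cite{HKKO}.

\begin{cor}
There is an explicit bijection between the $(2h+1,2w+1)$-cylindric standard
Young tableaux of size $n$ and the partial matchings of $\{1,\dots,n\}$ with no
$(h+1)$-crossing and no $(w+1)$-nesting. For fixed $h$, the same map works for
all $w$.
\end{cor}

\begin{proof}
Theorem \ref{strong} maps these tableaux to $A^{2w+1}_{n,2h+1}$, the set of
walks from $\emptyset$ to $\emptyset$ on partitions with at most $h$ rows and
$w$ columns, with stationary steps allowed everywhere. Let the stationary steps
mark the unmatched points. To the other steps apply the bijection of Chen,
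Deng, Du, Stanley and Yan \cite{CDDSY} between closed walks that add or remove
one box at a time and perfect matchings. It sends the largest numbers of rows
and of columns to the largest sizes of a crossing and of a nesting.
\end{proof}

For general $d$ and $k$, consider the walks of length $n$ from $\emptyset$ to
$\emptyset$ on the partitions $\kappa$ with $2\kappa'_1\le k$ and
$2\kappa_1\le d$. Give weight $1$ to a step that adds or removes a box, and
weight
\[
\omega(\kappa)=1-[2\kappa'_1=k]-[2\kappa_1=d]
\]
to a stationary step at $\kappa$, where $[\cdot]$ is $1$ for a true statement
and $0$ otherwise. In this notation, the four identities of \cite{HKKO} for
standard tableaux say that $|B^d_{n,k}|$ is the total weight of these walks.

For odd $k$, this is Theorem \ref{main}. For odd $d$, it follows by exchanging
$d$ and $k$ and conjugating the partitions. So the three identities without
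signs now have bijective proofs. In the fourth, the weight $-1$ occurs. It
follows from Theorem \ref{main} and a local cancellation.

\begin{thm}
For $k=2h$, the total weight of the above walks is $|A^d_{n,k}|$.
\end{thm}

\begin{proof}
Let $\mu$ and $\kappa$ be partitions with at most $h$ parts such that
$\mu_1+\mu_2\le d$ and $2\kappa_1\le d$. Put $K(\mu,\kappa)=1$ if
\begin{equation}\label{chain}
d-\kappa_1\ge\mu_1\ge\kappa_1\ge\mu_2\ge\dots\ge\mu_h\ge\kappa_h,
\end{equation}
and $K(\mu,\kappa)=0$ otherwise. Writing $\sim$ for differing by one box, we
claim that
\begin{equation}\label{local}
\sum_{\tilde\mu\sim\mu}K(\tilde\mu,\kappa)
=\sum_{\tilde\kappa\sim\kappa}K(\mu,\tilde\kappa)
+\omega(\kappa)K(\mu,\kappa).
\end{equation}

Suppose that \eqref{chain} holds. Then the left sum counts its strict
inequalities. The right sum has one term for each strict inequality after the
first two, one term if the first two are both strict, and one term if
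$\kappa_h>0$. At least one of the first two is strict exactly when
$2\kappa_1<d$. So the sums differ by
$[2\kappa_1<d]-[\kappa_h>0]=\omega(\kappa)$.

Suppose that \eqref{chain} fails. Its first two inequalities cannot both fail,
so one move repairs at most one inequality. Hence both sums vanish unless
exactly one inequality fails, and by exactly $1$. In that case it can be
repaired by moving either of its two variables. The other inequalities survive,
because $\mu$ and $\kappa$ are partitions with $\mu_1+\mu_2\le d$ and
$2\kappa_1\le d$. So both sums equal $1$.

Equation \eqref{local} says that $XK=KY$, where $X$ and $Y$ are the transfer
matrices of the two kinds of walks. Compare the entries $(\emptyset,\emptyset)$
in $X^nK=KY^n$. We have $K(\mu,\emptyset)=1$ exactly when $\mu$ has at most one
part, and $K(\emptyset,\kappa)=1$ exactly when $\kappa=\emptyset$. This proves
the theorem.
\end{proof}

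\end{document}
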